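\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Log}{\textup{\textsf{L}}}
\newcommand{\NL}{\textup{\textsf{NL}}}
\newcommand{\ORD}{\textup{\textsf{ORD}}}
\newcommand{\Apply}{\mathrm{Apply}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Paths and Matchings in $k$-trees in Log-space,\\ without Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das, Datta and Nimbhorkar proved that, for constant $k$, reachability in
directed $k$-trees, shortest and longest paths in directed acyclic $k$-trees,
and perfect matching in $k$-trees are \Log-complete. The difficult part concerns
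path lengths. Their proof of it, like the later proofs known to us, first
rebuilds the computation so that it has logarithmic depth.

We give a short proof of all these results that leaves the tree unbalanced. We
add a term of high degree to the usual recurrence for the generating polynomial
of perfect matchings. This changes no coefficient of interest, but it makes each
step invertible. A six-line recursive procedure then evaluates the recurrence in
place, on a tree of any depth. The upper bounds use only tree traversal and
arithmetic modulo small primes. They hold for all graphs of bounded tree-width
that come with a tree-decomposition.
\end{abstract}

\section{Introduction}

Reachability is in \Log\ for undirected graphs \cite{Rei08} and is
\NL-complete for directed graphs, so one looks for classes of directed graphs on
which logarithmic space is enough. Jakoby and Tantau \cite{JT07} showed that
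series-parallel graphs form such a class, even for shortest and longest paths.
Das, Datta and Nimbhorkar \cite{DDN10} went on to $k$-trees and obtained the
two theorems below. Here $k\ge1$ is a constant and edge weights are in unary.

\begin{theorem}[\cite{DDN10}]\label{thm:paths}
Each of these problems is \Log-complete:

1. reachability in directed $k$-trees;

2. shortest path and longest path in weighted directed acyclic $k$-trees.
\end{theorem}

\begin{theorem}[\cite{DDN10}]\label{thm:match}
The perfect matching problem for $k$-trees is \Log-complete, in both its
decision and its search version.
\end{theorem}

The purpose of this paper is to give a simpler proof of both theorems.

All these problems can be solved by computing a table of constant dimension at
each node of a tree-decomposition. If the largest child is always processed
first, only $O(\log n)$ tables are pending at any time. This suffices when the
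entries are bits, and \cite{DDN10} uses it in that setting. For path lengths the
entries have $\Theta(\log n)$ bits, and the same method needs
$\Theta(\log^2 n)$ space.

The known remedy is to balance the tree. The proof in \cite{DDN10} treats
$k$-paths first, and obtains recursive separators for $k$-trees from an algorithm
for visibly pushdown automata \cite{LMR07}. It then builds a $(\max,+)$-formula of
logarithmic depth and turns it into a formula over large integers, which is
evaluated by results on arithmetic formulas and division
\cite{BCGR92,BC92,CDL01}. Elberfeld, Jakoby and Tantau \cite{EJT10} later proved
log-space versions of the theorems of Bodlaender and Courcelle, which imply all
the upper bounds above. Their proof goes through balanced decompositions, tree
automata and arithmetic formula evaluation. Balancing has since been put in a
general form \cite{EJT12,GL19}, and Arvind, Datta, Faris and Khan \cite{ADFK24}
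have simplified log-space formula evaluation. The shortest route we can assemble
from this literature still has to compute recursive separators, extend the
recurrence to subtrees with a hole, unfold the result into a shallow formula,
and simulate that formula by the method of Ben-Or and Cleve \cite{BC92}.

Our proof needs no separators, holes or formulas. It keeps the plain recursion
that visits the larger child first, and makes all pending tables share the same
registers. For this, the computation at a child has to be undone after use. A
step $X\mapsto BX$ of a dynamic program is usually not invertible, so we replace
it with
\[
(X,Y)\longmapsto(BX+\eps Y,\;X),
\]
which is invertible whenever $\eps$ is. Our tables hold generating polynomials in
a variable $z$, and we take for $\eps$ a power of $z$ whose exponent exceeds the
total weight. The extra term then affects no coefficient that we read. This
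yields one algorithm, which finds a perfect matching of a prescribed weight, and
every upper bound above follows from it directly.

The ingredients have earlier sources. Treating the large child separately is
familiar from Lindell \cite{Lin92} and from \cite{DDN10}, and our tables are
weighted versions of the matching vectors of \cite{DDN10}. Cancelling the unknown
contents of a register is the idea of Ben-Or and Cleve \cite{BC92}, and is basic
to catalytic computation \cite{BCKLS14}. The displayed map is a Feistel round
\cite{Fei73} with a scaling factor. Similar matrices, and computation up to
multiples of $\eps$, are used by Bringmann, Ikenmeyer and Zuiddam \cite{BIZ18},
who apply them after balancing. We extract coefficients as Kane \cite{Kan10}
does, and the reduction from paths to matchings is folklore. What we believe to
be new is the use of the perturbation to make balancing unnecessary.

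As in \cite{DDN10}, the upper bounds extend to graphs of bounded tree-width when a
decomposition is supplied. Finding a decomposition of such a graph in log-space
is a separate result of \cite{EJT10}, which we neither use nor reprove.

Section~\ref{sec:prel} fixes the notation and the form of the decomposition.
Section~\ref{sec:mat} presents the algorithm and proves Theorem~\ref{thm:match}.
Sections~\ref{sec:reach} and~\ref{sec:path} deduce the two parts of
Theorem~\ref{thm:paths}.

\section{Preliminaries}\label{sec:prel}

Graphs have no loops or parallel edges, though a directed graph may contain both
arcs $uv$ and $vu$. Weights are non-negative integers written in unary, and
$w(F)$ is the total weight of an edge set $F$. The input length is $n$. Hardness
refers to first-order reductions. A search or optimization problem is called
\Log-complete if it is solvable in log-space and its decision version is
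\Log-hard.

\begin{definition}
A \emph{$k$-tree} is a graph grown from a $k$-clique by repeatedly adding a vertex
whose neighborhood is an existing $k$-clique. A directed graph is a $k$-tree if
its underlying undirected graph is one.

A \emph{tree-decomposition} of a graph is a tree $T$ with a set $B_x$ of vertices,
the \emph{bag}, at each node $x$. The two ends of each edge must share a bag, and
the nodes whose bags contain a given vertex must form a non-empty subtree.
\end{definition}

The upper bounds rely on three standard facts. Log-space functions are closed
under composition. A tree can be rooted and traversed in log-space, so parents,
ancestors and subtree sizes are available \cite{CM87}. The $i$th prime is
$O(i\log(i+1))$, by Chebyshev's estimate.

We use the decomposition of K\"obler and Kuhnert, and include its short proof.

\begin{lemma}[\cite{KK09}]\label{lem:dec}
A tree-decomposition of a $k$-tree with bags of size at most $k+1$ can be
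computed in log-space.
\end{lemma}
\begin{proof}
List all cliques of size $k$ or $k+1$ as bags, and join two of them if one
properly contains the other. For a $k$-clique this gives a single node. Adding a
vertex $v$ with neighborhood $C$ attaches the node $C\cup\{v\}$ to the node $C$,
and attaches the other $k$-subsets of $C\cup\{v\}$ to $C\cup\{v\}$ as leaves. The
result is again a tree-decomposition.
\end{proof}

\paragraph{Preprocessing:}
We may assume that $T$ is rooted, that each internal node has exactly two
children, and that the root $r$ and all leaves have empty bags. To arrange this
in log-space, attach a new root with an empty bag, and give every node two
additional children with empty bags. Then replace each node that has $q>2$
children by a chain of $q-1$ copies of it. The last copy receives two of the
children and each other copy receives one.

At an internal node $x$, we write $h$ for the child with the larger subtree,
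breaking ties by node number, and $l$ for the other child. We call $h$
\emph{heavy} and $l$ \emph{light}. The subtree of $l$ is at most half as large as
that of $x$, so a path down from the root meets at most $\log_2|T|$ light nodes.

\paragraph{Tools for hardness:}
An instance of \ORD\ is a directed path $P$, given by its successor relation,
with two vertices $s$ and $t$. The question is whether $s$ precedes $t$. Etessami
\cite{Ete97} proved that \ORD\ is \Log-complete under quantifier-free projections.
We may assume $s\ne t$.

For a tree $Q$, let $Q^*$ be obtained by adding $k-1$ \emph{apex} vertices,
adjacent to each other and to all of $Q$. Then $Q^*$ is a $k$-tree: start with the
apexes and a root of $Q$, and add each further vertex after its parent.

\section{Perfect Matching in $k$-trees}\label{sec:mat}

All our upper bounds come from the following statement. With Lemma~\ref{lem:dec},
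zero weights and $j=0$, it gives the upper bounds of Theorem~\ref{thm:match}.

\begin{theorem}\label{thm:exact}
Fix $b$. Given a weighted undirected graph $G$, a tree-decomposition $T$ of $G$
with bags of size at most $b$, and an integer $j$, one can decide in log-space
whether $G$ has a perfect matching of weight exactly $j$, and output one if it
does.
\end{theorem}

Let $G$ have $m$ edges, of total weight $W$. We may assume $0\le j\le W$. The
proof has three steps: we write down the usual recurrence, evaluate a
perturbation of it in place, and read off a coefficient.

\subsection{Matching Vectors}

Assign each edge to the lowest-numbered node whose bag contains both its ends.
Let $I_x$ be the set of vertices that occur in a bag below $x$ but not in $B_x$.

\begin{definition}
For $S\subseteq B_x$, an \emph{$(x,S)$-matching} is a matching that consists of
edges assigned to the subtree of $x$ and covers exactly the vertices $I_x\cup S$.
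The \emph{matching vector} $f_x$ has the entries $f_x[S]=\sum_M z^{w(M)}$, where
$M$ ranges over the $(x,S)$-matchings.
\end{definition}

The $(r,\emptyset)$-matchings are the perfect matchings of $G$. We list the
subsets of each bag lexicographically, with $\emptyset$ first, and pad with zeros.
Thus every $f_x$ lies in $\Z[z]^d$, where $d=2^b$. At a leaf, $f_x$ is the vector
$e=(1,0,\dots,0)$.

Let $x$ be internal and $S\subseteq B_x$, and put
$\widehat S=S\cup((B_h\cup B_l)\setminus B_x)$. A \emph{split} of $S$ is a triple
$(S_h,S_l,F)$, with $S_h\subseteq B_h$, $S_l\subseteq B_l$ and $F$ a matching of
edges assigned to $x$, such that $\widehat S$ is the disjoint union of $S_h$,
$S_l$ and $V(F)$. There are $O(1)$ splits at each node.

\begin{lemma}\label{lem:split}
The $(x,S)$-matchings are the unions $M_h\cup M_l\cup F$ in which $(S_h,S_l,F)$ is
a split of $S$, $M_h$ is an $(h,S_h)$-matching and $M_l$ is an
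$(l,S_l)$-matching. Each arises exactly once.
\end{lemma}
\begin{proof}
A vertex of $I_h$ occurs only in bags below $h$, so all its edges are assigned
there. The same holds for $l$. In particular, $I_x\cup S$ is the disjoint union of
$I_h$, $I_l$ and $\widehat S$, so each union of the stated form is an
$(x,S)$-matching. Conversely, divide an $(x,S)$-matching into $M_h$, $M_l$ and $F$
according to where its edges are assigned; no other division is possible. Then
$M_h$ covers $I_h$ and some $S_h\subseteq B_h$, and $M_l$ covers $I_l$ and some
$S_l\subseteq B_l$. The sets $S_h$, $S_l$ and $V(F)$ partition the remaining
covered vertices, which form $\widehat S$.
\end{proof}

Hence $f_x=\beta_x(f_h,f_l)$, where $\beta_x$ is the bilinear map
\[
\beta_x(X,X')[S]=\sum_{\text{splits }(S_h,S_l,F)\text{ of }S}
z^{w(F)}\,X[S_h]\,X'[S_l],
\]
with value $0$ in the padding coordinates. Its coefficients have degree at most
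$W$.

\subsection{Evaluation in Place}

\paragraph{The Perturbation:}
Put $\eps=z^{W+1}$. From the leaves upwards, we define a $\Z[z]$-linear map $A_x$
on pairs $(X,Y)$ of vectors in $\Z[z]^d$, and we let $g_x$ be the first vector of
the pair $A_x(e,0)$. At a leaf, $A_x$ is the identity. At an internal node,
\[
A_x=R_x\circ A_h,\qquad\text{where}\quad
R_x(X,Y)=\bigl(\beta_x(X,g_l)+\eps Y,\;X\bigr).
\]

\begin{lemma}\label{lem:pert}
For every node $x$ we have $g_x\equiv f_x\pmod{z^{W+1}}$, and the entries of $g_x$
have degree at most $D=(W+1)|T|$.
\end{lemma}
\begin{proof}
At a leaf, $g_x=e=f_x$. At an internal node, write $A_h(e,0)=(g_h,y)$. Then
$g_x=\beta_x(g_h,g_l)+\eps y$, and the congruence follows by induction.

Let $n_x$ be the number of nodes in the subtree of $x$. By induction, the matrix
entries of $A_x$, and hence the entries of $g_x$, have degree at most $(W+1)n_x$.
Indeed, the entries of $R_x$ have degree at most $(W+1)(n_l+1)$, and
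$n_x=n_h+n_l+1$.
\end{proof}

\paragraph{The Algorithm:}
Fix a prime $p$ and a non-zero $a\in\F_p$. For the rest of this subsection,
substitute $z=a$ and reduce modulo $p$, so that $\eps$ is a non-zero element of
$\F_p$. Algorithm~\ref{alg:apply} works on four global registers $X,Y,X',Y'$, each
holding a vector in $\F_p^d$.

\begin{algorithm}[!ht]
\caption{Procedure $\Apply(x)$ for an internal node $x$. At a leaf it does
nothing.}\label{alg:apply}
\begin{algorithmic}[1]
\STATE $\Apply(h)$
\STATE $Y\leftarrow\eps Y-\beta_x(X,X')$
\STATE $\Apply'(l)^{-1}$;\quad $X'\leftarrow X'+e$;\quad $\Apply'(l)$
\STATE $Y\leftarrow Y+\beta_x(X,X')$
\STATE $\Apply'(l)^{-1}$;\quad $X'\leftarrow X'-e$;\quad $\Apply'(l)$
\STATE exchange $X$ and $Y$
\end{algorithmic}
\end{algorithm}

Here $\Apply'$ is $\Apply$ with the roles of the pairs $(X,Y)$ and $(X',Y')$
interchanged throughout. When the recursion is unfolded, each call is a finite
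sequence of instructions, and each instruction permutes the possible register
contents. Line~2 is undone by $Y\leftarrow\eps^{-1}(Y+\beta_x(X,X'))$, the
exchange by itself, and the other updates by changing a sign. The exponent $-1$
means that the inverse instructions are executed in reverse order.

\begin{lemma}\label{lem:correct}
Whatever the registers contain initially, $\Apply(x)$ replaces $(X,Y)$ by
$A_x(X,Y)$ and restores $(X',Y')$.
\end{lemma}
\begin{proof}
This is clear at a leaf, so let $x$ be internal. By induction, Line~1 applies
$A_h$ to $(X,Y)$ and restores $(X',Y')$. Likewise, $\Apply'(l)$ applies $A_l$ to
$(X',Y')$ and restores $(X,Y)$. Since this call is a permutation, $A_l$ is
invertible, and $\Apply'(l)^{-1}$ applies $A_l^{-1}$ to $(X',Y')$ and restores
$(X,Y)$. By linearity, the only net effect of Line~3 is to replace $(X',Y')$ by
\[
A_l\bigl(A_l^{-1}(X',Y')+(e,0)\bigr)=(X',Y')+A_l(e,0).
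\]
In particular, it adds $g_l$ to $X'$. In the same way, Line~5 subtracts $A_l(e,0)$
again. So Lines 2--5 restore $X$, $X'$ and $Y'$, and they replace $Y$ by
\[
\eps Y-\beta_x(X,X')+\beta_x(X,X'+g_l)=\eps Y+\beta_x(X,g_l).
\]
Followed by the exchange in Line~6, this is $R_x$.
\end{proof}

\begin{lemma}\label{lem:space}
Given $x$, $p$ and $a$, the vector $g_x(a)\bmod p$ can be computed in space
$O(\log n+\log p)$.
\end{lemma}
\begin{proof}
Set $X=e$ and the other registers to zero, run $\Apply(x)$, and return $X$. This
is correct by Lemma~\ref{lem:correct}. The registers take $O(\log p)$ bits, and a
single instruction or its inverse needs $O(\log n+\log p)$ bits of reusable space.

To control the recursion, we store the current node, the position in the text of
the procedure, and a two-bit \emph{mode}: whether the pairs are interchanged, and
whether we are running backwards. Before a call to a light child we push the
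position and the mode on a stack, at a cost of $O(1)$ bits. Before a call to a
heavy child we push nothing.

When a call ends, we move to the parent in $T$. If the node we left is light, we
pop the stack. If it is heavy, the call came from Line~1 and the caller has the
same mode. So we continue at Line~2 when running forwards, and end the parent's
call as well when running backwards. The stack has one entry for each light node
passed on the way down from $x$, and so it takes $O(\log n)$ bits.
\end{proof}

\subsection{Decision and Search}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Call $(S,i)$ \emph{feasible at $x$} if there is an $(x,S)$-matching of weight $i$.

\textbf{Decision.} We test feasibility for any $x$, $S$ and $0\le i\le W$, by the
method of \cite{Kan10}. Write $g=g_x[S]=\sum_{q=0}^{D}c_qz^q$. By
Lemma~\ref{lem:pert}, $c_i$ is the number of $(x,S)$-matchings of weight $i$, so
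$0\le c_i\le2^m$. Let $p>D+1$ be prime. In $\F_p$, the sum $\sum_{a\ne0}a^{q-i}$
is $-1$ if $q=i$, and is $0$ if $0<|q-i|<p-1$. Therefore
\[
c_i\equiv-\sum_{a=1}^{p-1}a^{-i}g(a)\pmod p .
\]
A positive integer that is at most $2^m$ has at most $m$ prime divisors. Hence
$c_i\ne0$ if and only if this sum is non-zero for one of the first $m+1$ primes
above $D+1$. These are among the first $D+m+2$ primes. As the weights are in
unary, they are polynomially bounded, and can be enumerated by trial division. By
Lemma~\ref{lem:space}, the whole test runs in log-space. Testing $(\emptyset,j)$ at
the root solves the decision problem.

\textbf{Search.} Suppose the answer is yes, and label the root $(\emptyset,j)$.
Let $x$ be an internal node with a feasible label $(S,i)$. By
Lemma~\ref{lem:split}, there are a split $(S_h,S_l,F)$ of $S$ and numbers
$i_h,i_l$ with $i_h+i_l+w(F)=i$, such that $(S_h,i_h)$ is feasible at $h$ and
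$(S_l,i_l)$ is feasible at $l$. Take the lexicographically first choice, label the
children with these pairs, and put $F_x=F$. At a leaf the label must be
$(\emptyset,0)$, and we put $F_x=\emptyset$.

By Lemma~\ref{lem:split} and induction from the leaves, the sets $F_y$ in the
subtree of a node $x$ labeled $(S,i)$ together form an $(x,S)$-matching of weight
$i$. So $\bigcup_xF_x$ is a perfect matching of weight $j$. We output $F_x$ for
each $x$ in turn. To find it, we walk from the root to $x$, keep only the current
label, and make each choice by exhaustive search with the feasibility test.
\end{proof}

\paragraph{Hardness for \Log:}
Let $(P,s,t)$ be an instance of \ORD. Form an undirected path with an edge
$v^-v^+$ for each vertex $v$ of $P$ and an edge $u^+v^-$ for each arc $uv$. Attach
$k$ new leaves to $s^-$ and one to $t^+$, and call the resulting tree $Q$.

In the $k$-tree $Q^*$, the $k$ new leaves at $s^-$ all have the same $k$
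neighbors, namely $s^-$ and the apexes. A perfect matching must pair off these two
sets, and must then match the remaining new leaf to $t^+$. These pairings are
always available. So $Q^*$ has a perfect matching if and only if the path with
$s^-$ and $t^+$ deleted has one. If $s$ precedes $t$, every piece of that path has
an even number of vertices. Otherwise the first piece ends at $t^-$ and has an
odd number. The construction is first-order, and Theorem~\ref{thm:match} follows.

\section{Reachability}\label{sec:reach}

Let $G$ be a weighted directed graph with a tree-decomposition of bounded bag
size. For a $k$-tree, Lemma~\ref{lem:dec} supplies one. Let $s$ and $t$ be
distinct vertices, the case $s=t$ being trivial.

Define an undirected graph $H$ with a vertex $v^+$ for each $v\ne t$ and a vertex
$v^-$ for each $v\ne s$. Each arc $uv$ with $u\ne t$ and $v\ne s$ gives an edge
$u^+v^-$ of the same weight. Each $v\notin\{s,t\}$ gives an edge $v^-v^+$ of
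weight $0$. Replacing each vertex in each bag by its copies gives a
tree-decomposition of $H$ with bags at most twice as large. Thus
Theorem~\ref{thm:exact} applies to $H$.

\begin{lemma}\label{lem:path}
1. For each simple $s$--$t$ path in $G$, the graph $H$ has a perfect matching of
the same weight.

2. From a perfect matching $M$ of $H$ one can compute in log-space a simple
$s$--$t$ path in $G$ of weight at most $w(M)$. If $G$ is acyclic, its weight is
exactly $w(M)$.
\end{lemma}
\begin{proof}
For Part~1, take the edges given by the arcs of the path, and the edge $v^-v^+$
for each $v$ off the path.

For Part~2, consider the arcs whose edges lie in $M$. Their total weight is
$w(M)$. One of them leaves $s$ and none enters it; one enters $t$ and none leaves
it. At any other vertex $v$, the in-degree and out-degree are both $0$ if
$v^-v^+\in M$, and both $1$ otherwise. So these arcs form a simple $s$--$t$ path
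together with disjoint directed cycles, and there are no cycles if $G$ is acyclic.
We find the path by following the arcs from $s$.
\end{proof}

Thus $t$ is reachable from $s$ if and only if $H$ has a perfect matching.
Theorem~\ref{thm:exact}, with all weights zero, decides this in log-space.

\paragraph{Hardness for \Log:}
Given an instance $(P,s,t)$ of \ORD, form $P^*$ and keep the directions on $P$.
Number the apexes, and direct the new edges from each apex to the later apexes and
to the vertices of $P$. This is a directed acyclic $k$-tree in which no arc leads
from $P$ to an apex. Hence $t$ is reachable from $s$ if and only if $s$ precedes
$t$ in $P$. This proves Part~1 of Theorem~\ref{thm:paths}.

\section{Shortest and Longest Paths}\label{sec:path}

Let $G$ and $H$ be as in Section~\ref{sec:reach}. Apply Theorem~\ref{thm:exact} to
$H$ for each $j$ from $0$ to the total weight. If no $j$ succeeds, there is no
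$s$--$t$ path. If $G$ is acyclic, Lemma~\ref{lem:path} shows that the successful
values of $j$ are exactly the weights of the $s$--$t$ paths. Take the least or the
greatest of them, find a perfect matching of that weight, and convert it into a
path. This gives a shortest or a longest path in log-space.

For shortest paths, acyclicity is not needed. The least successful $j$ is at most
the distance from $s$ to $t$ by Part~1 of Lemma~\ref{lem:path}, and Part~2 returns
a path of weight at most $j$. Replacing each edge by two opposite arcs, we also
obtain distances in undirected $k$-trees, for which \cite{DDN10} gives a separate
algorithm.

\paragraph{Hardness for \Log:}
Give weight $1$ to every arc of the acyclic $k$-tree $P^*$ from
Section~\ref{sec:reach}. If $s$ precedes $t$, there is an $s$--$t$ path whose
weight lies between $1$ and $|V(P)|$. Otherwise there is no $s$--$t$ path. So it
is \Log-hard to decide whether some $s$--$t$ path has weight at most a given
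number, and also whether one has weight at least a given number. This proves
Part~2 of Theorem~\ref{thm:paths}.

\end{document}
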